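\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\newtheoremstyle{thm}{1em}{3pt}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\swapnumbers
\theoremstyle{thm}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\numberwithin{equation}{subsubsection}
\newcommand{\para}{\par\medskip\refstepcounter{subsubsection}%
  \noindent\textbf{\thesubsubsection.}\ }

\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
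\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sw}{Sw}

\begin{document}
\title{A short proof of the product formula\\ for $p$-adic epsilon factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the product formula of Abe and Marmora for the
epsilon factors of holonomic arithmetic $\mathscr{D}$-modules, and of
overconvergent $F$-isocrystals, on a curve over a finite field. Using
Serre's Fredholm determinants, we compute the determinant of Frobenius on
the cohomology of an isocrystal on the affine line from its module over the
Robba ring at infinity. Class field theory then reduces the formula to the
functional equation of Artin $L$-functions. No Fourier transform,
microlocalization or canonical extension is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

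By the work of Tate, Dwork, Langlands and Deligne, the constant in the
functional equation of an Artin $L$-function is a product of local
constants, cf.\ \cite{De}. Laumon \cite{La} extended this to all
$\ell$-adic sheaves on a curve over a finite field. In rigid cohomology,
Marmora \cite{Ma} defined the local constants, conjectured the product
formula, and settled the cases of rank one and of finite monodromy. The
general case is the main theorem of Abe and Marmora \cite{AM}.

The purpose of this article is to prove their theorem, in the same
generality, by a short and direct argument.

Let $X$ be a smooth, proper and connected curve over a field $k$ with $q$
elements. Suppose that $X$ has $C$ geometric components, each of genus $g$.
For a complex $\sC$ of $F$-$\mathscr{D}^\dag$-modules on $X$ with bounded
holonomic cohomology, of generic rank $r(\sC)$, and a meromorphic $1$-form
$\omega\neq0$, the formula (Theorem \ref{main}) reads
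\begin{equation}\label{PF}\tag{PF}
 \eps(\sC)=q^{C(1-g)r(\sC)}\prod_{x\in|X|}\eps(\sC|_{S_x},\omega).
\end{equation}
On the left is the inverse of the determinant of $-F$ on the cohomology of
$\sC$. The factor at $x$ depends only on the restriction of $\sC$ to the
formal disk $S_x$.

To our knowledge, the proof in \cite{AM} is the only one so far. It follows
Laumon's method, which remains the one used for general $\ell$-adic sheaves,
cf.\ \cite{Gu}. This requires a stationary phase theorem for arithmetic
$\mathscr{D}$-modules, compatible with Frobenius, and most of \cite{AM} is
occupied by the microlocal analysis behind it. Passing to $\ell$-adic
companions is no shortcut, because their existence \cite{A2} depends on
\eqref{PF}.

As in \cite{La} and \cite{AM}, formal arguments reduce the problem to the
projective line, here to an isocrystal $M$ on $\Aone$. Our proof then has
two components.
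\begin{enumerate}
\item[(1)] \emph{Locality} (Theorem \ref{locality}). The global epsilon
 factor of $M|_{\Gm}$ is the value, on the Weil representation of $M$ at
 $\infty$, of a multiplicative function which is defined on \emph{all} local
 Weil representations and is homogeneous under unramified twists.
\item[(2)] \emph{Globalization} (Proposition \ref{global}). Up to unramified
 twists of its constituents, this Weil representation comes from a virtual
 representation of a finite quotient of $\pi_1(\Aone)$.
\end{enumerate}
Together they reduce \eqref{PF} to the case of Artin $L$-functions. No local
constant of a ramified representation has to be computed.

The second component is an application of Brauer's theorem and class field
theory. Let us explain the first. A $(\varphi,\nabla)$-module $V$ over the
Robba ring carries the operators $\theta=t\,d/dt$, $t$, and
$\Phi\colon V^q\to V$, $(v_i)\mapsto\sum_{i=0}^{q-1}t^i\varphi(v_i)$. They
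satisfy
\[
 \theta\,\Phi=\Phi\circ\textstyle\bigoplus_{i=0}^{q-1}(q\theta+i),
 \qquad \theta\,t=t\,(\theta+1).
\]
Choose a basis and discard the negative powers of $t$. The relations now
hold modulo compact operators, so each yields a Fredholm determinant: a
number $c$ for the first, and a function $b(s)$ for the second, once $\theta$
is replaced by $s+\theta$ with $|s|>1$. If the basis comes from an isocrystal
on $\Aone$, then $c$ is essentially the determinant of Frobenius on its
cohomology, and $b$ is a power of $s$. A compact perturbation of $\theta$
multiplies $c$ by $\prod_{i=1}^{q-1}d(i/q)$ and $b(s)$ by $d(s+1)/d(s)$, where
$d$ is analytic on $|s|>1$ and $d(\infty)=1$. In characteristic zero such a
function is determined by $d(s+1)/d(s)$. Hence $b$ records the ambiguity of
$c$, and can be used to remove it.

Several ingredients are borrowed. Localizing the determinant of de Rham
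cohomology by truncating the connection is the method of Deligne and of
Beilinson, Bloch and Esnault \cite{BBE} in characteristic zero. It goes back
to Tate's treatment of residues \cite{Ta}; see also Anderson \cite{And}. Over
the Robba ring, the index of the truncated connection is the generalized
index of Robba and Christol--Mebkhout, cf.\ \cite{CM}. The symbol of
\S\ref{s:symbol} is a variant of the determinant invariant of Brown
\cite{Br} and Helton--Howe, and Proposition \ref{exact} is an analogue of the
Lefschetz formula of Carey and Pincus for it, cf.\ \cite{CP}, \cite{Mi}.
Difference equations in the exponent $s$ were used to compute determinants by
Loeser and Sabbah \cite{LS}, and Frobenius by Boyarsky \cite{Bo}. The
reduction to $\Aone$ rests on a well-known trick in the style of Abhyankar,
cf.\ \cite{Ka}. What we believe to be new is the correction of $c$ by $b$,
which brings Frobenius into the picture of \cite{BBE}, and its combination
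with (2).

The deep results on isocrystals that we quote are the local monodromy
theorem, finiteness and Poincar\'e duality, the trace formula, and the
description of isocrystals of rank one. All of them predate \cite{AM}. From
\cite{AM} we take the definitions and the formal d\'evissage from
$\mathscr{D}$-modules to isocrystals, which is repeated in \ref{devissage}.

\medskip
There are four sections. The first is linear algebra: it constructs the
corrected determinant. The second recalls what we need about isocrystals and
proves the locality theorem. The third, independent of the first two, treats
globalization. In the last section we state and prove the product formula.

\subsection*{Conventions and Notation}

\para
Let $K$ be a finite extension of $\mathbb{Q}_p$ with residue field $k$, and
$\Qb$ an algebraic closure of $K$. The letter $E$ denotes a finite extension
of $K$ in $\Qb$, enlarged whenever necessary; our constructions commute with
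such extensions. Frobenius means the $q$-th power Frobenius, which is linear
over $E$. In \cite{AM} a Frobenius of smaller order is allowed, but each term
of \eqref{PF} is defined through its $q$-th power iterate, so nothing is
lost. Curves are smooth and connected, but not necessarily geometrically
connected.

\para
An \emph{isocrystal} is an overconvergent $F$-isocrystal over $K$ with an
action of the $K$-algebra $E$. Ranks, duals and determinants are relative to
$E$. For $\lambda\in\Qb^*$, the \emph{twist} $M_\lambda$ of an object with
Frobenius $\varphi$ is obtained by replacing $\varphi$ with
$\lambda\varphi$. For representations of Weil groups, it is the tensor
product with the character sending the geometric Frobenius of $k$ to
$\lambda$. The determinant of an endomorphism of a complex is the alternating
product of its determinants on the cohomology.

\para\label{LF}
An LF-space is a Hausdorff inductive limit of an increasing sequence of
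Fr\'echet spaces over $E$, called its steps. We use two facts, cf.\
\cite[8.8, 8.9]{Sc}. A continuous linear bijection between LF-spaces is an
isomorphism. A continuous linear map from a Fr\'echet space to an LF-space
factors continuously through a step.

\section{Determinants of almost commuting operators}

In this section we attach a number to three operators which satisfy, modulo
compact operators, the relations between $\theta$, $t$ and $\Phi$. Its
properties are Propositions \ref{invariance} and \ref{exact}.

\subsection{Review of Fredholm operators}

\para\label{spaces}
For $\rho\in p^{\mathbb{Q}}$, $\rho>1$, let $A_\rho$ be the Banach algebra of
power series in $t$ over $E$ converging on $|t|\le\rho$. Let
$A:=\bigcup_\rho A_\rho$, an LF-space. A \emph{space} is a direct sum
$H=A^m\oplus E^n$; its steps are $H_\rho=A_\rho^m\oplus E^n$. An
\emph{operator} is a continuous linear map.

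We call an operator $H'\to H$ \emph{compact} if it factors continuously
through some $H_\rho$. By \ref{LF}, compact operators form a two-sided ideal.
It contains the operators of finite rank. We write $u\equiv v$ when $u-v$ is
compact. Finite-dimensional summands are invisible modulo this ideal, so we
also use $\equiv$ when sources and targets differ by such summands.

Let $\kappa$ be a compact endomorphism of $H$. For $\rho<\rho'$ the inclusion
$H_{\rho'}\subset H_\rho$ is completely continuous. Hence $\kappa$ is
completely continuous on $H_\rho$ for all $\rho$ close to $1$, and Serre's
determinant $\det(1+\kappa)$ is defined \cite[\S5]{Se}. It is the sum of the
principal minors of $\kappa$ in the basis of monomials, so it does not depend
on $\rho$. By {\it loc.\ cit.}, it is multiplicative, it is the product of the
determinants of the diagonal blocks in the triangular case, and it is the
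usual determinant when $\kappa$ has finite rank. Moreover
$\det(1+u\kappa)=\det(1+\kappa u)$ for $\kappa\colon H\to H'$ compact and any
operator $u\colon H'\to H$, so it is invariant under conjugation by
isomorphisms.

\para\label{border}
An operator $u\colon H'\to H$ is \emph{Fredholm} if it is invertible modulo
compact operators. For $\kappa$ and $\rho$ as above, $1+\kappa$ is the
identity on $H/H_\rho$. So its kernel and cokernel may be computed on
$H_\rho$, and they have the same finite dimension \cite{Se}. It follows that a
Fredholm operator has a finite index $\ind u=\dim\Ker u-\dim\Coker u$, which
depends only on its class modulo compact operators.

A \emph{bordering} of $u$ is an isomorphism
\[
 \tilde u\colon H'\oplus S'\xrightarrow{\ \sim\ }H\oplus S,
 \qquad \tilde u\equiv u,
\]
with $S'$ and $S$ of finite dimension. Necessarily
$\dim S-\dim S'=\ind u$. Borderings exist: take for $S'$ a complement to the
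image of $u$, take $S=\Ker u$, choose a continuous projection
$\pi\colon H'\to S$, and put
\begin{equation}\label{stdborder}
 \tilde u(h,y)=(uh+y,\pi h).
\end{equation}
This is a continuous bijection, hence an isomorphism. After adding identity
maps of finite-dimensional spaces, two borderings of $u$ have the same source
and target. They then differ by an automorphism congruent to $1$.

\para
An endomorphism $a$ of $H$ is \emph{power-bounded} if for each $\rho$ there
is a $\rho'$ such that the $a^n$, $n\ge0$, map $H_\rho$ to $H_{\rho'}$ with
uniformly bounded norms. Then $s+a$ is invertible for $s\in E$, $|s|>1$, with
inverse $\sum_{n\ge0}(-a)^ns^{-n-1}$. The property is invariant under
conjugation. By the ultrametric inequality, it passes from $a$ to $a+1$, and
from the diagonal blocks of a triangular operator to the operator.

Let $\cU$ be the multiplicative group of Laurent series
\[
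 d(s)=s^n(1+c_1s^{-1}+c_2s^{-2}+\cdots),\qquad n=:\deg d\in\mathbb{Z},
\]
whose coefficients lie in the ring of integers $\cO_E$ of some $E$. Such a
series converges and does not vanish for $|s|>1$, and it is determined by its
values at the points $s\in E$ of this region. The group $\cU$ is stable under
$s\mapsto s+1$.

\begin{lem}\label{pencil}
Let $a\equiv a'$ be power-bounded endomorphisms of $H$. Then the function
$d(s):=\det\bigl((s+a)^{-1}(s+a')\bigr)$, $|s|>1$, is an element of degree $0$
of $\cU$.
\end{lem}

\begin{proof}
Put $\kappa=a'-a$, so that
$d(s)=\det\bigl(1+\sum_{n\ge0}s^{-n-1}(-a)^n\kappa\bigr)$. There is a $\rho'$
such that, for any fixed $\rho<\rho'$, the maps
$a^n\kappa\colon H_\rho\to H_{\rho'}$ are uniformly bounded. Write the matrix
of $\sum s^{-n-1}(-a)^n\kappa$ in the monomial basis of $H_\rho$, rescaled to
have norms between $|p|$ and $1$. Its entries lie in the Banach algebra
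$B=\cO_E[[s^{-1}]][1/p]$ and have no constant term. In the row of a monomial
of degree $i$, their norms are $O((\rho/\rho')^i)$. So the sum of the principal
minors converges in $B$, and $d$ is an element of $B$ with constant term $1$.
Exchanging $a$ and $a'$ shows that $d$ is a unit. Finally
$B^*=E^*\cdot(1+s^{-1}\cO_E[[s^{-1}]])$.
\end{proof}

\subsection{A symbol}\label{s:symbol}

\para
Let $u\colon H'\to H$ be Fredholm, let $P$ and $Q$ be of finite dimension,
and let
\[
 \alpha\colon H\oplus P\xrightarrow{\ \sim\ }H\oplus Q,\qquad
 \beta\colon H'\oplus P\xrightarrow{\ \sim\ }H'\oplus Q
\]
be isomorphisms such that $\alpha u\equiv u\beta$. Choose a bordering
$\tilde u$, and extend each map by the identity on the summands that it does
not involve. The composite
\[
 H'\oplus P\oplus S'\xrightarrow{\beta}H'\oplus Q\oplus S'
 \xrightarrow{\tilde u}H\oplus Q\oplus S
 \xrightarrow{\alpha^{-1}}H\oplus P\oplus S
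 \xrightarrow{\tilde u^{-1}}H'\oplus P\oplus S'
\]
is congruent to $1$. We put
\[
 \langle\alpha,\beta\rangle_u
 :=\det(\tilde u^{-1}\alpha^{-1}\tilde u\beta)\in E^*.
\]
This does not change if the identity of one finite-dimensional space is added
to both $\alpha$ and $\beta$.

\begin{lem}\label{symbol}
{\normalfont(i)} The symbol does not depend on $\tilde u$. In particular it
depends on $u$ only modulo compact operators.

{\normalfont(ii)} If $g\equiv1$ and $h\equiv1$ are automorphisms of
$H\oplus P$ and $H'\oplus P$, then
$\langle\alpha g,\beta h\rangle_u
=\det(g)^{-1}\det(h)\,\langle\alpha,\beta\rangle_u$.

{\normalfont(iii)} For $\lambda\in E^*$, we have
$\langle\alpha,\beta\rangle_{\lambda u}
=\lambda^{\dim P-\dim Q}\langle\alpha,\beta\rangle_u$.

{\normalfont(iv)} Suppose that $u$, $\alpha$, $\beta$ are upper triangular
for decompositions of $H$, $H'$, $P$, $Q$ into two summands, and that the
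symbols of the diagonal blocks are defined. Then
$\langle\alpha,\beta\rangle_u$ is the product of these two symbols.
\end{lem}

\begin{proof}
Adding an identity map to $\tilde u$ changes nothing. If $\tilde u$ is
replaced by $\tilde ug$ with $g\equiv1$, its two occurrences contribute
$\det(g)$ and $\det(g)^{-1}$, because $\det$ is multiplicative and invariant
under conjugation. This gives (i), and the same properties give (ii).

For (iii), use the bordering $\lambda\tilde u$. It occurs as
$\lambda\tilde u\oplus1_Q=\lambda(\tilde u\oplus\lambda^{-1}1_Q)$ and as the
inverse of $\lambda(\tilde u\oplus\lambda^{-1}1_P)$. The outer scalars cancel,
and the inner ones contribute $\lambda^{-\dim Q}$ and $\lambda^{\dim P}$.

For (iv), border the diagonal blocks of $u$ and keep the off-diagonal block.
The composite is then triangular.
\end{proof}

\subsection{The corrected determinant}

\begin{lem}\label{gamma}
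There is a homomorphism $\Gamma\colon\cU\to\Qb^*$ such that $\Gamma(s)=1$ and
\[
 \Gamma\Bigl(\frac{d(s+1)}{d(s)}\Bigr)
 =q^{\,q\deg d}\prod_{i=1}^{q-1}d(i/q)\qquad\text{for all }d\in\cU.
\]
\end{lem}

\begin{proof}
The right hand side makes sense because $|i/q|>1$. If $d\ne1$ and $cs^m$ is
its highest non-constant term, then $d(s+1)-d(s)$ has highest term
$mcs^{m-1}\neq0$. So the homomorphism $d\mapsto d(s+1)/d(s)$ is injective. Its
image lies in degree $0$, hence meets $s^{\mathbb{Z}}$ trivially. The two
conditions therefore define $\Gamma$ on a subgroup of $\cU$. It extends to
$\cU$ because $\Qb^*$ is divisible.
\end{proof}

We fix such a $\Gamma$ once and for all.

\para\label{system}
A \emph{system} $\bH=(H,a,\tau,\Phi)$ consists of a space $H$ and Fredholm
operators $a,\tau\colon H\to H$ and $\Phi\colon H^q\to H$, such that $a$ is
power-bounded and
\begin{equation}\label{relations}
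 a\,\Phi\equiv\Phi\circ\textstyle\bigoplus_{i=0}^{q-1}(qa+i),
 \qquad a\,\tau\equiv\tau\,(a+1).
\end{equation}
Choose a bordering $\alpha\colon H\oplus P\to H\oplus Q$ of $a$. Then
$\alpha\circ(q\oplus1_P)$ is a bordering of $qa$, while $qa+i=q(a+i/q)$ is
invertible for $0<i<q$. We obtain an isomorphism
\[
 \beta:=\bigl(\alpha\circ(q\oplus1_P)\bigr)\oplus
 \textstyle\bigoplus_{i=1}^{q-1}(qa+i)\colon\
 H^q\oplus P\longrightarrow H^q\oplus Q.
\]
We put
\[
 c:=\langle\alpha,\beta\rangle_\Phi,\qquad
 b(s):=\langle s+a,\,s+1+a\rangle_\tau\quad(|s|>1).
\]

The number $c$ does not depend on $\alpha$. Indeed, if $\alpha$ is replaced by
$\alpha g$ with $g\equiv1$, then the first summand of $\beta$ is multiplied on
the right by a conjugate of $g$, and Lemma \ref{symbol} (ii) applies.

The function $b$ lies in $\cU$. To see this, let
$\tilde\tau\colon H\oplus S'\to H\oplus S$ be a bordering of $\tau$. The
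endomorphisms $a_1=\tilde\tau^{-1}(a\oplus0)\tilde\tau$ and
$a_2=(a+1)\oplus0$ of $H\oplus S'$ are power-bounded and congruent, and
\[
 b(s)=s^{\dim S-\dim S'}\det\bigl((s+a_1)^{-1}(s+a_2)\bigr).
\]
So Lemma \ref{pencil} applies. We can now define
\[
 e(\bH):=c/\Gamma(b)\in\Qb^*.
\]

\begin{prop}\label{invariance}
{\normalfont(i)} We have
$e(H,a,\tau,\lambda\Phi)=\lambda^{-\ind a}\,e(H,a,\tau,\Phi)$.

{\normalfont(ii)} If $H=H_1\oplus H_2$, and $a$, $\tau$, $\Phi$ are upper
triangular with diagonal blocks forming systems $\bH_1$ and $\bH_2$, then
$e(\bH)=e(\bH_1)\,e(\bH_2)$.

{\normalfont(iii)} Let $\bH$ and $\bH'$ be systems, and $u\colon H'\to H$ a
Fredholm operator with $ua'\equiv au$, $u\tau'\equiv\tau u$ and
$u\Phi'\equiv\Phi u^{\oplus q}$. Then $e(\bH')=e(\bH)$.
\end{prop}

\begin{proof}
Statement (i) is Lemma \ref{symbol} (iii). Statement (ii) is Lemma
\ref{symbol} (iv), applied with a triangular $\alpha$.

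For (iii), suppose first that $H'=H$ and $u=1$. By Lemma \ref{symbol} (i) we
may assume $\tau'=\tau$ and $\Phi'=\Phi$. We may also use the same $\alpha$ for
$a$ and $a'$. Let $d$ be the function of Lemma \ref{pencil}. By Lemma
\ref{symbol} (ii),
\[
 c'=c\prod_{i=1}^{q-1}d(i/q),\qquad b'(s)=b(s)\,\frac{d(s+1)}{d(s)}.
\]
Thus $e(\bH')=e(\bH)$ by Lemma \ref{gamma}.

Next consider the system $(E^n,0,0,0)$. Taking $\alpha=1$, we find $c=(q!)^n$
and $b=(s+1)^n/s^n$. Lemma \ref{gamma} gives $\Gamma(b)=(q!)^n$, so $e=1$. By
(ii), we may therefore add to any system a finite-dimensional space on which
the operators vanish. After doing so for $\bH$ and $\bH'$, we can replace $u$
by a bordering, which is an isomorphism. Transport of structure brings us back
to the first case.
\end{proof}

\begin{prop}\label{exact}
Let $\bH$ be a system for which both relations \eqref{relations} are
equalities. Suppose that $\Phi$ is bijective, $\tau$ is injective, and
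$aH\subset\tau H$. Let $\varphi$ be the restriction of $\Phi$ to the summand
$i=0$ of $H^q$, so that $a\varphi=q\varphi a$. Then
\[
 e(\bH)=\frac{\det(\varphi\mid\Coker a)}{\det(q^{-1}\varphi\mid\Ker a)}.
\]
\end{prop}

\begin{proof}
Let $\tilde\tau\colon H\oplus S'\to H$ be the bordering \eqref{stdborder}.
Since $aH\subset\tau H$, the operator $\tilde\tau^{-1}(s+a)\tilde\tau$ is
triangular with diagonal blocks $s+1+a$ and $s$. Hence $b=s^{-\dim S'}$, and
$e(\bH)=c$.

To compute $c$, take $\tilde\Phi=\Phi$, and let $\alpha$ be the bordering
\eqref{stdborder} of $a$. Thus $Q=\Ker a$, and $P\subset H$ maps isomorphically
to $\Coker a$. The map $\varphi$ is bijective on $Q$, being injective. View $Q$
inside the summand $i=0$ of $H^q$, and put $w=\Phi^{-1}\alpha^{-1}\Phi\beta$.
\begin{itemize}
\item For $z\in Q$, we have $\Phi\beta(z,0)=(0,qz)=\alpha(qz,0)$. So $w$ acts on
 $Q$ as $q\varphi^{-1}$.
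\item For $h\in H^q$, the $H$-component of $\Phi\beta(h,0)$ is $a\Phi h$. Applying
 $\alpha^{-1}$ gives an element of $\Phi h+Q$. So $w$ preserves $H^q$ and is the
 identity on $H^q/Q$.
\item For $y\in P$, we have $\Phi\beta(0,y)=(\varphi y,0)$. Its image under
 $\alpha^{-1}$ has as $P$-component the class of $\varphi y$ in $\Coker a$. So
 $w$ acts on $(H^q\oplus P)/H^q$ as $\varphi$ acts on $\Coker a$.
\end{itemize}
Therefore $w-1$ has finite rank, and
$c=\det(q\varphi^{-1}\mid\Ker a)\det(\varphi\mid\Coker a)$.
\end{proof}

\section{Locality on the affine line}

We first collect the known results on isocrystals which are used in this
article. We then attach a system to each $(\varphi,\nabla)$-module over the
Robba ring, and deduce the locality theorem.

\subsection{Review of isocrystals}

\para\label{cohomology}
Let $X$ be a proper curve, $U$ a dense open subscheme, and $M$ an isocrystal
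on $U$. For $x\in|U|$, let $F_x$ be the linear Frobenius of the fiber of $M$
at $x$. The rigid cohomology of $M$ has finite dimension, and we put
\[
 \eps(U,M):=\det(-F\mid R\Gamma_c(U,M))^{-1}.
\]
Poincar\'e duality (\cite{Cr2}, \cite{Ke2}) pairs $H^i_c(U,M)$ perfectly with
$H^{2-i}(U,M^\vee)$, with values in a line on which $F=q$. Hence
\begin{equation}\label{duality}
 \eps(U,M)=\det(-q^{-1}F\mid R\Gamma(U,M^\vee)).
\end{equation}
The trace formula \cite[6.3]{EL} states\footnote{Both results are usually
stated for $E=K$. Duality extends because $\mathrm{Tr}_{E/K}$ identifies
$E$-duals with $K$-duals. If $D_n\in E$ is the difference between the two
sides of the trace formula for $F^n$, the $K$-linear formula for $M_\lambda$
gives $\mathrm{Tr}_{E/K}(\lambda^nD_n)=0$ for all $\lambda\in E^*$. The $n$-th
powers span $E$ over $K$, so $D_n=0$.} that
\[
 L(U,M,T):=\prod_{x\in|U|}\det(1-T^{\deg x}F_x)^{-1}
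 =\det(1-TF\mid R\Gamma_c(U,M))^{-1}.
\]
So $\eps(U,M)$ is the leading coefficient at $T=\infty$ of this rational
function. In particular, for $x\in|U|$,
\begin{equation}\label{shrink}
 \eps(U\setminus\{x\},M)=\eps(U,M)\det(-F_x).
\end{equation}

Isocrystals have direct images under finite \'etale morphisms, with the same
cohomology, cf.\ \cite[\S2.1]{Ke3}. Let $\xi$ be a representation of the group
$G$ of a finite \'etale Galois covering $f$ of $U$. Then
$M(\xi):=(f_*\cO\otimes\xi)^G$ is an isocrystal on $U$ whose $L$-function is
the Artin $L$-function of $\xi$ on $U$.

\para\label{monodromy}
Let $x\in|X|$. We denote by $\cK_x$ the local field at $x$, by $W_x$ its Weil
group, and by $\Gr(W_x)$ the Grothendieck group of smooth finite-dimensional
representations of $W_x$ over $\Qb$. Characters of $W_x$ are viewed as
characters of $\cK_x^*$, geometric Frobenius elements corresponding to
uniformizers.

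Let $\Rob$ be the Robba ring at $x$, and $\Rob^b$ the subfield of bounded
elements. A finite Galois extension $L/\cK_x$, with group $G$, lifts to an
unramified extension $\Rob^b(L)$ of $\Rob^b$. The ring
$\Rob(L)=\Rob\otimes_{\Rob^b}\Rob^b(L)$ is a Robba ring over an unramified
extension $K_L$ of $K$. The local monodromy theorem (\cite{An}, \cite{Ke1},
\cite{Me}) says that a $(\varphi,\nabla)$-module $V$ over $\Rob$ becomes,
over some $\Rob(L)$, an iterated extension of trivial connections. As a
consequence,
\[
 V\longmapsto D=\bigl(V\otimes\Rob(L)[\log]\bigr)^{\nabla=0}
\]
is an equivalence between the modules with this property for $L$ and the
$(\varphi,N,G)$-modules over $K_L$, cf.\ \cite[\S3.2]{Ma}. If $V$ is simple,
then $N=0$ and
\begin{equation}\label{bounded}
 V=\Rob\otimes_{\Rob^b}\bigl(\Rob^b(L)\otimes_{K_L}D\bigr)^G.
\end{equation}

Linearizing the action of $W_x$ on $D$ by means of $\varphi$ gives the
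Weil--Deligne representation of $V$. With coefficients in $E\supset K_L$, this
step is an equivalence as well: $K_L\otimes_KE$ is a product of copies of $E$
permuted cyclically by $\varphi$, and $D$ is recovered from one of its
components, cf.\ \cite[4.1]{BS}. Thus, in the limit over $E$, the Grothendieck
group of $(\varphi,\nabla)$-modules over $\Rob$ is $\Gr(W_x)$. The equivalence
respects tensor operations, twists and pull-backs. By adjunction, it takes
direct images to induced representations.

For an isocrystal $M$, we write $M_x$ for the representation of $W_x$ attached
to its module over $\Rob$; we forget $N$. For $x\in|U|$ it is unramified, with
Frobenius $F_x$. For $M=M(\xi)$ it is the restriction $\xi_x$ of $\xi$.

\para
Suppose that $E=K$. The isocrystal $\det M$ has rank one, so it is a twist of
a unit-root isocrystal. The latter corresponds to a character of $\pi_1(U)$
with finite local monodromy (\cite{Cr1}, \cite{Ts}), compatibly with the local
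construction above, cf.\ \cite[3.3.6, 4.3.9]{Ma}. Artin's reciprocity law
therefore gives
\begin{equation}\label{reciprocity}
 \prod_{x\in|X|}(\det M_x)(f)=1\qquad\text{for all }f\in k(X)^*.
\end{equation}

\subsection{The system of a $(\varphi,\nabla)$-module}

\para\label{toeplitz}
From now on $\Rob$ is the Robba ring over $E$ at the point $\infty$ of
$\Pone$. It consists of the series $\sum_{n\in\mathbb{Z}}c_nt^n$ which
converge on $1<|t|\le\rho$ for some $\rho$. As an LF-space,
\[
 \Rob=A\oplus\Rob^-,
\]
where $\Rob^-$ is the \emph{Fr\'echet} space of series in negative powers of
$t$ converging on $|t|>1$. For a continuous linear map
$u\colon\Rob^m\to\Rob^n$, let $u_+\colon A^m\to A^n$ be the corresponding
block. We have
\begin{equation}\label{compress}
 (uv)_+\equiv u_+v_+.
\end{equation}
Indeed, the difference factors through a power of $\Rob^-$, so it is compact
by \ref{LF}.

We use the Frobenius lift $\sigma(t)=t^q$. A $(\varphi,\nabla)$-module is then
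a finite free $\Rob$-module $V$, with a derivation $\theta$ over $t\,d/dt$ and
a $\sigma$-linear map $\varphi$ taking bases to bases, such that
$\theta\varphi=q\varphi\theta$. As $\Rob=\bigoplus_{i=0}^{q-1}t^i\sigma(\Rob)$,
the map
\[
 \Phi\colon V^q\to V,\qquad (v_i)\mapsto\sum_{i=0}^{q-1}t^i\varphi(v_i),
\]
is an isomorphism of LF-spaces. The Leibniz rule gives
\begin{equation}\label{leibniz}
 \theta\,\Phi=\Phi\circ\textstyle\bigoplus_{i=0}^{q-1}(q\theta+i),
 \qquad\theta\,t=t\,(\theta+1).
\end{equation}
A basis identifies $V$ with $\Rob^r$, and gives operators $\theta_+$, $t_+$,
$\Phi_+$. We call the basis \emph{good} if $\theta_+$ is power-bounded.

\begin{lem}\label{good}
{\normalfont(i)} For any basis, $\theta_+$, $t_+$ and $\Phi_+$ are Fredholm.

{\normalfont(ii)} If the matrix of $\theta$ in a basis has entries in
$\Rob^b$, then the image of this basis under $\varphi^n$ is good for $n$
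large.

{\normalfont(iii)} Let $0\to V'\to V\to V''\to0$ be exact. A good basis of
$V'$ and a lift of a good basis of $V''$ form a good basis of $V$.

{\normalfont(iv)} Every $(\varphi,\nabla)$-module has a good basis.
\end{lem}

\begin{proof}
(i) Since $t$ and $\Phi$ are invertible, $t_+$ and $\Phi_+$ are Fredholm by
\eqref{compress}. The kernel and cokernel of $\theta$ on $V$ have finite
dimension. Indeed, this holds for the trivial connection on the Robba ring
$\Rob(L)$, and $V$ is a direct summand of $V\otimes\Rob(L)$, which for suitable
$L$ is an iterated extension of trivial connections. Formula
\eqref{stdborder} and \ref{LF} now show that $\theta$ is invertible modulo
continuous maps of finite rank. We conclude by \eqref{compress}.

(ii) Let $G(t)$ be the matrix of $\theta$. Its Gauss norms $|G|_\rho$ stay
bounded as $\rho\to1$. In the new basis the matrix is $q^nG(t^{q^n})$. For $n$
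large, this has Gauss norm at most $1$ for all $\rho$ close to $1$. For these
$\rho$, the operator $\theta_+$ preserves $A_\rho^r$ and has norm at most $1$.

(iii) In such a basis, $\theta_+$ is triangular with power-bounded diagonal
blocks.

(iv) By (iii) we may assume that $V$ is simple. Then (ii) applies, by
\eqref{bounded}.
\end{proof}

\para\label{eV}
By \eqref{compress}, \eqref{leibniz} and Lemma \ref{good}, a good basis of $V$
defines a system $(A^r,\theta_+,t_+,\Phi_+)$. We put
\[
 e(V):=e(A^r,\theta_+,t_+,\Phi_+),\qquad\ind V:=\ind\theta_+.
\]
If two good bases differ by $u\in\mathrm{GL}_r(\Rob)$, then by
\eqref{compress} the operator $u_+$ satisfies the hypotheses of Proposition
\ref{invariance} (iii). So $e(V)$ and $\ind V$ depend only on $V$. By Lemma
\ref{good} (iii) and Proposition \ref{invariance} (ii), they define
homomorphisms on the Grothendieck group, that is, on $\Gr(W_\infty)$. Finally,
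by Proposition \ref{invariance} (i),
\[
 \ind V_\lambda=\ind V,\qquad e(V_\lambda)=\lambda^{-\ind V}e(V).
\]

\subsection{The locality theorem}

\begin{thm}\label{locality}
There are homomorphisms $e_\infty\colon\Gr(W_\infty)\to\Qb^*$ and
$n\colon\Gr(W_\infty)\to\mathbb{Z}$ with the following properties.

{\normalfont(i)} For all $V$ and $\lambda$, we have $n(V_\lambda)=n(V)$ and
$e_\infty(V_\lambda)=\lambda^{n(V)}e_\infty(V)$.

{\normalfont(ii)} For every isocrystal $M$ on $\Aone$, we have
$\eps(\Gm,M)=e_\infty(M_\infty)$.
\end{thm}

\begin{proof}
Put $e_\infty(V):=e\bigl((V^\vee)_{-1}\bigr)^{-1}$ and
$n(V):=-\ind V^\vee$. Then (i) follows from \ref{eV}.

For (ii), we use the Monsky--Washnitzer description of $M^\vee$, cf.\
\cite[\S2]{Ke3}. It is a finite free $A$-module $H$ with a connection and a
$\sigma$-linear Frobenius $\varphi$. We have $\theta H\subset tH$, the fiber at
$0$ is $H/tH$, and the module at $\infty$ is $\Rob\otimes_AH$. Since
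$A\subset\Rob^b$, Lemma \ref{good} (ii) provides a good basis of
$\Rob\otimes_AH$ which is a basis of $H$. In this basis $A^r=H$, and
$\theta_+$, $t_+$, $\Phi_+$ are simply the restrictions of $\theta$, $t$,
$\Phi$. Moreover $\Phi\colon H^q\to H$ is bijective, because
$A=\bigoplus_{i=0}^{q-1}t^i\sigma(A)$. Proposition \ref{exact}, applied to
$(H,\theta,t,-\Phi)$, gives
\[
 e_\infty(M_\infty)
 =\frac{\det(-q^{-1}\varphi\mid\Ker\theta)}{\det(-\varphi\mid\Coker\theta)}
 =\det(-q^{-1}F\mid\Omega).
\]
Here $\Omega$ is the logarithmic de Rham complex $H\to H\,dt/t$, in degrees $0$
and $1$, on which $F$ acts by $\varphi$ and $q\varphi$. Its subcomplex
$H\to H\,dt$ computes $R\Gamma(\Aone,M^\vee)$. The quotient is $H/tH$ in degree
$1$, where $q^{-1}F=\varphi$ is the inverse transpose of the Frobenius $F_0$ of
$M$. By \eqref{duality} and \eqref{shrink},
\[
 \det(-q^{-1}F\mid\Omega)=\eps(\Aone,M)\det(-F_0)=\eps(\Gm,M).\qedhere
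\]
\end{proof}

\section{Globalization of local representations}

This section concerns only Galois theory. We show that the finite \'etale
coverings of $\Aone$ produce enough representations of $W_\infty$.

\subsection{Coverings of the affine line}

\begin{lem}\label{cover}
Let $Y$ be a proper curve, $Z\subset|Y|$ a finite set, and $f\in k(Y)$ a
function with $df\ne0$. There is a finite morphism $f_1\colon Y\to\Pone$,
\'etale over $\Aone$, which sends $Z$ and the poles of $f$ to $\infty$, and
such that at each pole $y$ of $f$ the extensions $\cK_y/\cK_\infty$ defined by
$f$ and by $f_1$ are isomorphic.
\end{lem}

\begin{proof}
Enlarge $Z$ so that it contains the zeros of $df$. By weak approximation,
choose $h\in k(Y)$ vanishing to high order at the poles of $f$, and having a
pole at every other point of $Z$. Put $f_1=f+h^p$. Its poles are those of $f$
together with those of $h$, and $df_1=df$ has no zero elsewhere. So $f_1$ is
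\'etale over $\Aone$.

At a pole $y$ of $f$, write $1/f=u(z)$ as a power series in a uniformizer $z$.
We have $du/dz\neq0$, and $1/f_1$ is as close to $u(z)$ as we wish. By Hensel's
lemma there is a $z_1\equiv z\bmod z^2$ with $u(z_1)=1/f_1$. The automorphism
$z\mapsto z_1$ of $\cK_y$ takes $f$ to $f_1$.
\end{proof}

\begin{lem}\label{prescribe}
Let $L_1,\dots,L_m$ be finite separable extensions of $\cK_\infty$. There are
a proper curve $Y$, a finite morphism $Y\to\Pone$ \'etale over $\Aone$, and
distinct points $y_1,\dots,y_m$ above $\infty$, such that $\cK_{y_i}\cong L_i$
over $\cK_\infty$.
\end{lem}

\begin{proof}
The \'etale algebra $\prod L_i$ is defined by a monic separable polynomial over
$\cK_\infty$. Choose a monic polynomial of the same degree over $k(t)$ which is
close to it at $\infty$ and is Eisenstein at $0$. It defines a separable field
extension $k(Y)$ of $k(t)$, and
$k(Y)\otimes_{k(t)}\cK_\infty\cong\prod L_i$ by Krasner's lemma. Apply Lemma
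\ref{cover} to the function $t$ on $Y$.
\end{proof}

\subsection{Virtual representations with finite monodromy}

Let $\mathcal{F}\subset\Gr(W_\infty)$ be the subgroup generated by the
$\xi_\infty$, where $\xi$ runs through the representations of finite quotients
of $\pi_1(\Aone)$. Let $\mathcal{T}$ be the subgroup generated by the
differences $V_\lambda-V$.

\begin{prop}\label{global}
If $V\in\Gr(W_\infty)$ and $\det V$ is trivial on $k^*\subset\cK_\infty^*$,
then $V\in\mathcal{F}+\mathcal{T}$.
\end{prop}

\begin{proof}
An irreducible representation of $W_\infty$ has a twist with finite image
\cite[4.10]{De}, and twisting does not change the determinant on $k^*$. Also
$1\in\mathcal{F}$. So we may assume that $V$ is a virtual representation of
dimension $0$ of a finite Galois group. By Brauer's theorem in dimension zero
\cite[1.5]{De}, we have $V=V'-V''$, where $V'$ and $V''$ are sums of the form
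\begin{equation}\label{brauer}
 \sum_{i=1}^m\Ind_{L_i/\cK_\infty}(\chi_i-1),
\end{equation}
with $L_i/\cK_\infty$ finite separable and $\chi_i$ a character of finite order
of $L_i^*$. The determinant of such a sum is $\prod_i\chi_i|_{\cK_\infty^*}$
\cite[1.2]{De}. Add the term $(\det V')^{-1}-1$ to both $V'$ and $V''$. Their
determinants are now trivial on $k^*$. Thus we may assume that $V$ is the sum
\eqref{brauer}, that $\prod_i\chi_i$ is trivial on $k^*$, and that
$L_1=\cK_\infty$.

Take $Y$ and the $y_i$ as in Lemma \ref{prescribe}. The point $y_1$ is
rational, so $k$ is the field of constants of $Y$. On the group
$\prod_{y\in|Y|}\widehat{\cO}_y^{\,*}$ of unit id\`eles, consider the character
which is $\chi_i$ at $y_i$ and trivial at the other points. It factors through
$\bigl(\prod_y\widehat{\cO}_y^{\,*}\bigr)/k^*$. This is an open subgroup of the
id\`ele class group, with finitely generated quotient $\mathrm{Pic}(Y)$. So our
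character extends to an id\`ele class character $\chi$ of finite order.

By class field theory, $\chi$ is a character of the fundamental group of the
inverse image of $\Aone$ in $Y$. Inducing $\chi-1$ to $\pi_1(\Aone)$ and
restricting to $W_\infty$, we find that
\[
 \sum_{y\mapsto\infty}\Ind_{\cK_y/\cK_\infty}(\chi_y-1)\in\mathcal{F}.
\]
Up to an unramified character, $\chi_y$ is $\chi_i$ if $y=y_i$, and is trivial
at the other points $y$. An unramified character of $W_y$ extends to an
unramified character of $W_\infty$, so it changes the induced representation
only by a twist. Hence the last sum is congruent to $V$ modulo $\mathcal{T}$.
\end{proof}

\section{Epsilon factors and the product formula}

We recall the local constants in \S\ref{s:constants}, and state the theorem in
\S\ref{s:statement}, where it is translated into the language of isocrystals.
The proof is completed in \S\ref{s:proof}.

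\subsection{Review of local constants}\label{s:constants}

\para\label{constants}
Fix a non-trivial character $\psi\colon\mathbb{F}_p\to\Qb^*$. Let $X$, $C$, $g$
and $\omega$ be as in the introduction. For $x\in|X|$, let $v_x$ be the
valuation at $x$, and put $q_x=q^{\deg x}$. For a representation $V$ of $W_x$,
let $\eps(V,\omega)$ be the constant of Langlands and Deligne. It is taken for
the additive character
$f\mapsto\psi(\mathrm{Tr}\,\mathrm{Res}_x(f\omega))$, and for the Haar measure
giving volume $1$ to the ring of integers. Put
\[
 \eps_0(V,\omega):=\eps(V,\omega)\det(-F_x\mid V^{I_x}),
\]
where $I_x$ is the inertia group. We need the following properties, cf.\
\cite[4.1, \S5, 7.11]{De}.
\begin{enumerate}
\item[(a)] $\eps_0(-,\omega)$ is a homomorphism on $\Gr(W_x)$. On virtual
 representations of dimension $0$, it is invariant under induction from a finite
 separable extension, the form $\omega$ being pulled back.
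\item[(b)] Replacing $\omega$ by $f\omega$ multiplies $\eps$ and $\eps_0$ by
 $(\det V)(f)\,q_x^{v_x(f)\dim V}$.
\item[(c)] If $\deg x=1$ and $v_x(\omega)=-1$, then
 $\eps_0(V_\lambda,\omega)=\lambda^{\Sw V}\eps_0(V,\omega)$, where $\Sw$ is the
 Swan conductor.
\item[(d)] If $V$ is unramified, then
 $\eps(V,\omega)=\bigl(q_x^{\dim V}\det(F_x\mid V)\bigr)^{v_x(\omega)}$.
\item[(e)] Let $\xi$ be a twist of a representation of dimension $r$ of a finite
 Galois group over $k(X)$. Its complete Artin $L$-function satisfies, for some
 integer $\nu$,
 \[
  L(X,\xi,T)=q^{C(1-g)r}\prod_{x\in|X|}\eps(\xi_x,\omega)\cdot
  T^\nu\,L\bigl(X,\xi^\vee,(qT)^{-1}\bigr).
 \]
\end{enumerate}
Following \cite{Ma}, the factor $\eps_0$ of a $(\varphi,\nabla)$-module is that
of its Weil representation.

\para\label{holonomic}
We recall the definitions of \cite[\S\S7.1--7.2]{AM}. Let $i$ and $j$ be the
inclusions of the closed point and of the generic point of the formal disk
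$S_x$; for holonomic modules on $S_x$, see \cite{Cr3}. Their local factor is
multiplicative in exact sequences, and is extended to complexes by alternating
products. In view of the triangle $j_!j^+\to\mathrm{id}\to i_+i^+$, it is
determined by
\[
 \eps(i_+D,\omega)=\det(-F_x\mid D)^{-1},\qquad
 \eps\bigl(j_!V(-1)[-1],\omega\bigr)=\eps_0(V,\omega).
\]
Here $D$ is an isocrystal on the point $x$, and $V$ is a
$(\varphi,\nabla)$-module. For a holonomic complex $\sC$ on $X$, with
structural morphism $f_X$, one puts
\[
 \eps(\sC)=\det(-F\mid f_{X+}\sC)^{-1},\qquad
 r(\sC)=\sum_i(-1)^{i+1}\mathrm{rk}\,\mathscr{H}^i(\sC),
\]
where $\mathrm{rk}$ is the rank on a dense open subscheme.

\subsection{Statement of the theorem}\label{s:statement}

\begin{thm}[Abe--Marmora]\label{main}
Let $X$ be a proper curve over $k$ with $C$ geometric components, each of genus
$g$. For every $\sC$ in $F\text{-}D^b_{\mathrm{hol}}(X)$ and every non-zero
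$\omega\in\Omega^1_{k(X)/k}$, we have
\[
 \eps(\sC)=q^{C(1-g)r(\sC)}\prod_{x\in|X|}\eps(\sC|_{S_x},\omega).
\]
\end{thm}

\para\label{devissage}
For an isocrystal $M$ of rank $r$ on a dense open subscheme $U$ of $X$, we
define the \emph{defect} $\delta(M,\omega)\in\Qb^*$ by
\begin{equation}\label{defect}
 \eps(U,M)=\delta(M,\omega)\cdot q^{C(1-g)r}
 \prod_{x\in|U|}\eps(M_x,\omega)\prod_{x\notin U}\eps_0(M_x,\omega).
\end{equation}
Marmora's conjecture \cite[4.3.5]{Ma} is the statement
\begin{equation}\label{PFiso}\tag{PF*}
 \delta(M,\omega)=1\quad\text{for every isocrystal $M$ with coefficients in $K$.}
\end{equation}
It is equivalent to the theorem, as observed in \cite[\S7.2]{AM}. We repeat the
argument.

Both sides of \eqref{PF} depend only on the class of $\sC$ in the Grothendieck
group of holonomic $F$-$\mathscr{D}^\dag$-modules. Such a module is an
isocrystal on some dense open subscheme $j\colon U\hookrightarrow X$, cf.\
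\cite{Ca}. By the localization triangle, the group is thus generated by the
modules $i_{x+}D$ supported at a point and by the complexes
$\sC_M=j_!(\mathrm{sp}_*M)(-1)[-1]$.

For $i_{x+}D$, the left hand side is $\det_K(-F\mid D)^{-1}$ and the right hand
side is $\det(-F_x\mid D)^{-1}$. They are equal, as one sees from the leading
coefficients in the identity
$\det_K(1-TF\mid D)=\det(1-T^{\deg x}F_x\mid D)$.

For $\sC_M$, we have $r(\sC_M)=r$. The comparison with rigid cohomology gives
$f_{X+}\sC_M\cong R\Gamma_c(U,M)$, and $i_x^+\sC_M\cong i_x^*M$ for $x\in|U|$,
compatibly with Frobenius \cite[5.6, 5.9]{A1}. By \ref{holonomic}, the local
factor is therefore $\eps_0(M_x,\omega)$ at $x\notin U$, and
$\eps_0(M_x,\omega)\det(-F_x)^{-1}=\eps(M_x,\omega)$ at $x\in|U|$. So
\eqref{PF} for $\sC_M$ is exactly the equality $\delta(M,\omega)=1$.

\subsection{Proof of the theorem}\label{s:proof}

We begin with the classical formal properties of the defect, cf.\
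\cite[\S\S3.2--3.3]{La} and \cite[\S4.3]{Ma}.

\begin{lem}\label{formal}
{\normalfont(i)} The defect does not change when $U$ is shrunk.

{\normalfont(ii)} If $E=K$, it does not depend on $\omega$.

{\normalfont(iii)} We have $\delta(M(\xi)_\lambda,\omega)=1$ for every
representation $\xi$ of a finite quotient of $\pi_1(U)$ and every $\lambda$.

{\normalfont(iv)} Let $f\colon X\to\Pone$ be finite and \'etale over $\Aone$,
and let $U=f^{-1}(\Aone)$. Then $\delta(M,df)=\delta(f_*M,dt)$.
\end{lem}

\begin{proof}
Statement (i) follows from \eqref{shrink} and the definition of $\eps_0$.
Statement (ii) follows from \ref{constants} (b), from \eqref{reciprocity}, and
from the fact that a principal divisor has degree $0$.

(iii) Let $T$ tend to $\infty$ in \ref{constants} (e). We see that the leading
coefficient of $L(X,\xi_\lambda,T)$ is
$q^{C(1-g)r}\prod_x\eps((\xi_\lambda)_x,\omega)$. Removing the Euler factor at a
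point $x\notin U$ turns $\eps$ into $\eps_0$ at that point. The resulting
leading coefficient is $\eps(U,M(\xi)_\lambda)$, by \ref{cohomology}.

(iv) The defect extends multiplicatively to virtual isocrystals. Let
$M'=M-r\cdot\cO_U$, which has rank $0$. Then
$\eps(U,M')=\eps(\Aone,f_*M')$. The forms $df$ on $U$ and $dt$ on $\Aone$ have
neither zeros nor poles, so the points of $U$ and of $\Aone$ do not contribute
to \eqref{defect}. At infinity,
$(f_*M')_\infty=\sum_{x\notin U}\Ind M'_x$, and \ref{constants} (a) applies.
Hence $\delta(M',df)=\delta(f_*M',dt)$. Finally $\cO_U$ and $f_*\cO_U$ have
defect $1$, by (iii).
\end{proof}

\para\textbf{Proof of Theorem \ref{main}.}
By \ref{devissage}, we have to prove \eqref{PFiso}. Lemma \ref{cover} gives a
finite morphism $X\to\Pone$, \'etale over $\Aone$, which sends $X\setminus U$
to $\infty$. By Lemma \ref{formal} (i), (ii) and (iv), we may thus assume that
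$X=\Pone$, $U=\Aone$ and $\omega=dt/t$.

Consider the homomorphism
\[
 \delta_\infty\colon\Gr(W_\infty)\to\Qb^*,\qquad
 \delta_\infty(V):=(-1)^{\dim V}\,e_\infty(V)\,\eps_0(V,\omega)^{-1}.
\]
Let $M'$ be any isocrystal of rank $r$ on $\Aone$, with any coefficients. By
\ref{constants} (d), we have $\eps_0(M'_0,\omega)=(-q)^{-r}$, and the points of
$\Gm$ do not contribute to \eqref{defect}. Computing the defect on $\Gm$ and
using Theorem \ref{locality} (ii), we get
\begin{equation}\label{key}
 \delta(M',\omega)=\delta_\infty(M'_\infty).
\end{equation}
By Theorem \ref{locality} (i) and \ref{constants} (c),
\begin{equation}\label{homogeneous}
 \delta_\infty(V_\lambda)=\lambda^{m(V)}\delta_\infty(V),
 \qquad m:=n-\Sw,
\end{equation}
and the homomorphism $m\colon\Gr(W_\infty)\to\mathbb{Z}$ vanishes on
$\mathcal{T}$.

Let $\xi$ be a representation of a finite quotient of $\pi_1(\Aone)$. By
\eqref{key} and Lemma \ref{formal} (iii), we have
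$\delta_\infty((\xi_\infty)_\lambda)=1$ for all $\lambda$. Hence
$\delta_\infty=1$ and $m=0$ on $\mathcal{F}$. For any $V$, the determinant of
$(q-1)V$ is trivial on $k^*$, so $(q-1)V\in\mathcal{F}+\mathcal{T}$ by
Proposition \ref{global}. Therefore $m=0$ identically. By \eqref{homogeneous},
$\delta_\infty$ is then trivial on $\mathcal{T}$, and thus on
$\mathcal{F}+\mathcal{T}$.

It remains to apply this to $M$. Since $M$ is unramified on $\Aone$, formula
\eqref{reciprocity} for $f\in k^*$ shows that $\det M_\infty$ is trivial on
$k^*$. By Proposition \ref{global}, $M_\infty$ lies in
$\mathcal{F}+\mathcal{T}$. So
$\delta(M,\omega)=\delta_\infty(M_\infty)=1$. \qed

\end{document}
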